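\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Progression-free sets via elimination]%
  {Progression-free sets in $\Z_4^n$ \\ via Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short proof of the Croot--Lev--Pach bound $4^{\gamma n}$,
$\gamma\approx 0.926$, for progression-free subsets of $\Z_4^n$. The exact
bound follows, for every $n$, from Gaussian elimination and the inequality
$2xy\le x^2+y^2$.
\end{abstract}

\maketitle

\section{Background and Motivation}

Roth's theorem \cite{R} says that every set of integers of positive upper
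density contains a three-term arithmetic progression. The same question can be
asked in a finite abelian group $G$. Call $A\seq G$ \emph{progression-free} if
the equation $a+b=2c$ has no solution in pairwise distinct elements of $A$, and
write $r_3(G)$ for the maximum size of such a set. Meshulam \cite{M} bounded
$r_3(G)$ for groups of odd order, and Lev \cite{L} removed the parity
restriction, obtaining in particular $r_3(\Z_4^n)=O(4^n/n)$. Sanders \cite{S}
sharpened this to $o(4^n/n)$.

An exponential saving was achieved in 2016 by Croot, Lev, and Pach \cite{CLP}.
Their method led to the cap set bound of Ellenberg and Gijswijt \cite{EG},
which Tao \cite{T} recast in terms of slice rank. Elsholtz and Pach \cite{EP}
later showed that $r_3(\Z_4^n)\gg 3^n/\sqrt n$, and Karam \cite{K} has recently
obtained an exponential saving, with a weaker constant, for four-term
progressions in $\Z_4^n$.

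The purpose of this note is to simplify the proof of the Croot--Lev--Pach
theorem. Its statement involves the entropy
$H(p):=-p\log_2p-(1-p)\log_2(1-p)$.

\begin{theorem}[Croot--Lev--Pach]\label{t:main}
Let
  $$ \gamma:=\max_{0<\eps<1/4}\frac{H(1/2-\eps)+H(2\eps)}2\approx 0.926. $$
For every $n\ge1$, every progression-free set $A\seq\Z_4^n$ has at most
$4^{\gamma n}$ elements.
\end{theorem}

A self-contained proof occupies Section~\ref{s:proof}.

The short slice rank proof for groups of odd order does not apply to $\Z_4^n$
as it stands. The equation $a+b=2c$ has the non-diagonal solutions $(a,a,c)$
with $c\ne a$ and $2c=2a$, and these are not forbidden. One therefore splits
$A$ into the fibres of the map $a\mapsto2a$, which may have very different
sizes. In \cite{CLP}, a rank lemma, polynomial interpolation, and entropy
estimates for binomial sums bound the number of fibres exceeding a given size.
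This bound is then integrated, and the resulting factor $n+2$ is removed by the
tensor power trick. (The survey \cite{CLP2} sketches the argument for fibres of
equal size, without optimizing the exponent.) The proof closest to ours is that
of Petrov and Pohoata \cite[Sections 2--4]{PP}. They pass to a subset with
equal fibres by a regularization lemma, estimate the codimensions of three
subspaces of a group algebra with zero product, reach a contradiction by
orthogonality, and again need tensor powers.

Both proofs fix a degree threshold, which has to be matched to the size of the
fibres. The new point here is to use no threshold. Elimination gives each point
of a set its own monomial, progression-freeness gives one inequality between
degrees for each element of $A$, and we sum these inequalities in exponential
form. Unequal fibres then need no treatment, and no extra factor appears. The
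rank and orthogonality arguments, the estimates for binomial sums, the
integration or regularization, and the tensor power trick all drop out.

The ingredients have earlier sources. The splitting into fibres is from
\cite{CLP}. Nilpotent generators of group algebras, used by Olson \cite{O} for
zero-sum problems, were brought into this subject by Petrov \cite{P}. From
Petrov we also take the idea of eliminating in two opposite orders (his
``leaders'' and ``outsiders''); a related use of ordered bases is due to Sawin
and Tao \cite{ST}. Extracting a coefficient from a triple product, as we do
below, follows \cite[Section 4]{PP}. The weights are the usual Chernoff
weights, and the computation identifying the constant is in
\cite[Section 3]{PP}.

As observed in \cite{CLP}, applying Theorem~\ref{t:main} in each coset of a
subgroup extends it to other groups.

\begin{corollary}
If a finite abelian group $G$ contains a copy of $\Z_4^n$, then
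$r_3(G)\le 4^{(\gamma-1)n}|G|$.
\end{corollary}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $F:=\{0,2\}^n\le\Z_4^n$, and let $e_1,\dots,e_n$ be a basis of $F$ over
$\F_2$. We work in the group algebra $\F_2[F]$, which has a basis of symbols
$[s]$, $s\in F$, multiplied by the rule $[s][s']=[s+s']$. The elements
$y_i:=1+[e_i]$ satisfy $y_i^2=0$ and generate the algebra. Hence the $2^n$
\emph{monomials} $\prod_{i\in I}y_i$, $I\seq\{1,\dots,n\}$, span it and so form
a second basis. For $f\ne0$, let $\nu(f)$ be the least degree of a monomial
occurring in $f$. Any product of more than $n$ of the $y_i$ repeats a factor
and vanishes, so
\begin{equation}\label{e:deg}
  fgh\ne0 \quad\Longrightarrow\quad \nu(f)+\nu(g)+\nu(h)\le n.
\end{equation}

\begin{lemma}\label{l:elim}
For every linearly ordered set $S\seq F$ there are elements of the form
\begin{equation}\label{e:form}
  f_s=[s]+\sum_{u\in S,\ u<s}\lambda_{s,u}[u]
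                                \qquad (s\in S,\ \lambda_{s,u}\in\F_2)
\end{equation}
such that $\sum_{s\in S}t^{\nu(f_s)}\le(1+t)^n$ for all real $t>0$.
\end{lemma}

\begin{proof}
List the monomials in order of non-decreasing degree. For each $s$, among the
elements of the form \eqref{e:form}, all of which are non-zero, choose $f_s$
whose first monomial comes as late in the list as possible. If $u<s$ and
$f_u,f_s$ had the same first monomial, it would cancel in $f_s+f_u$, making
this sum a better choice than $f_s$. Thus the first monomials are distinct, and
$\sum_s t^{\nu(f_s)}\le\sum_I t^{|I|}=(1+t)^n$.
\end{proof}

\begin{proposition}\label{p:main}
If $A\seq\Z_4^n$ is progression-free and $0<t<1$, then
  $$ |A|\,t^n\le(1+t)^n(1+t^2)^n. $$
\end{proposition}

\begin{proof}
Put $C:=\{2a\colon a\in A\}\seq F$. For $a,b\in A$ we have
\begin{equation}\label{e:free}
  a+b\in C\quad\Longrightarrow\quad a=b,
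\end{equation}
because $a+b=2a'$ with $a\ne b$ forces $a'\notin\{a,b\}$. Apply
Lemma~\ref{l:elim} to $C$, in any order, to get elements $f_c$, $c\in C$.

Fix $c\in C$, choose $r$ with $2r=c$, and let $S_c:=\{s\in F\colon r+s\in A\}$,
so that $r+S_c=\{a\in A\colon 2a=c\}$. Apply the lemma to $S_c$ in any order to
get elements $g_s$, and in the reverse order to get elements $h_s$.

We claim that $g_sh_sf_c\ne0$ for each $s\in S_c$. Expand this product into
terms $[u][v][w]$, where $u,v\in S_c$, $u\le s\le v$, and $w\in C$. The term
$[s][s][c]$ occurs and equals $[c]$. Conversely, if $u+v+w=c$ then, as
$2F=\{0\}$,
  $$ (r+u)+(r+v)=c+u+v=w\in C. $$
By \eqref{e:free} we get $u=v$, whence $u=v=s$ and $w=c$. So $[c]$ has
coefficient $1$ in the product, which proves the claim.

Now \eqref{e:deg} and the inequality $2xy\le x^2+y^2$ give
  $$ t^n\le t^{\nu(f_c)+\nu(g_s)+\nu(h_s)}
        \le t^{\nu(f_c)}\,\frac{t^{2\nu(g_s)}+t^{2\nu(h_s)}}2. $$
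Summing over $s\in S_c$ and using the bound of the lemma at $t^2$, we obtain
  $$ |S_c|\,t^n\le t^{\nu(f_c)}(1+t^2)^n. $$
Since $\sum_{c\in C}|S_c|=|A|$ and $\sum_{c\in C}t^{\nu(f_c)}\le(1+t)^n$,
summing over $c$ completes the proof.
\end{proof}

\begin{remark}
Already $t=2/3$ gives $|A|\le(65/18)^n<3.612^n$. It remains only to choose $t$
so as to match the exact constant $4^\gamma\approx3.611$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $t\in(0,1)$ with
  $$ \frac t{1+t}+\frac{2t^2}{1+t^2}=1; $$
this is possible since the left-hand side is $0$ at $t=0$ and $3/2$ at $t=1$.
Define $\eps\in(0,1/4)$ by $2\eps=t/(1+t)$, so that $1/2-\eps=t^2/(1+t^2)$. By
the definition of $H$,
  $$ H\Big(\frac x{1+x}\Big)=\log_2(1+x)-\frac x{1+x}\log_2x,\qquad x>0. $$
Adding the cases $x=t$ and $x=t^2$ yields
  $$ \log_2\frac{(1+t)(1+t^2)}t=H(2\eps)+H(1/2-\eps)\le2\gamma, $$
and Proposition~\ref{p:main} gives $|A|\le4^{\gamma n}$.
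\end{proof}

\begin{thebibliography}{CLP24}

\bibitem[CLP17]{CLP} E.~Croot, V.~F.~Lev, and P.~P.~Pach,
\emph{Progression-free sets in $\Z_4^n$ are exponentially small},
Ann. of Math. (2) \textbf{185} (2017), 331--337.

\bibitem[CLP24]{CLP2} E.~Croot, V.~F.~Lev, and P.~P.~Pach,
\emph{Past and future of the cap set problem}, arXiv:2408.02328.

\bibitem[EG17]{EG} J.~S.~Ellenberg and D.~Gijswijt,
\emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression},
Ann. of Math. (2) \textbf{185} (2017), 339--343.

\bibitem[EP20]{EP} C.~Elsholtz and P.~P.~Pach,
\emph{Caps and progression-free sets in $\Z_m^n$},
Des. Codes Cryptogr. \textbf{88} (2020), 2133--2170.

\bibitem[K26]{K} T.~Karam,
\emph{A rank on order-$4$ tensors and exponentially small density for subsets
of $\Z_4^n$ without $4$-term progressions}, arXiv:2612.27199.

\bibitem[L04]{L} V.~F.~Lev,
\emph{Progression-free sets in finite abelian groups},
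J. Number Theory \textbf{104} (2004), 162--169.

\bibitem[M95]{M} R.~Meshulam,
\emph{On subsets of finite abelian groups with no $3$-term arithmetic
progressions}, J. Combin. Theory Ser. A \textbf{71} (1995), 168--172.

\bibitem[O69]{O} J.~E.~Olson,
\emph{A combinatorial problem on finite abelian groups, I},
J. Number Theory \textbf{1} (1969), 8--10.

\bibitem[P16]{P} F.~Petrov,
\emph{Combinatorial results implied by many zero divisors in a group ring},
arXiv:1606.03256.

\bibitem[PP18]{PP} F.~Petrov and C.~Pohoata,
\emph{Improved bounds for progression-free sets in $C_8^n$}, arXiv:1805.05549.

\bibitem[R53]{R} K.~F.~Roth,
\emph{On certain sets of integers},
J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem[S09]{S} T.~Sanders,
\emph{Roth's theorem in $\Z_4^n$}, Anal. PDE \textbf{2} (2009), 211--234.

\bibitem[ST16]{ST} W.~Sawin and T.~Tao,
\emph{Notes on the ``slice rank'' of tensors},
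blog post, terrytao.wordpress.com, 24 August 2016.

\bibitem[T16]{T} T.~Tao,
\emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt
capset bound}, blog post, terrytao.wordpress.com, 18 May 2016.

\end{thebibliography}

\end{document}
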